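\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\PropOne}{\ensuremath{\mathrm{Prop1}}}
\newcommand{\PropC}{\ensuremath{\mathrm{Prop}\,c}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\M}{\mathcal{M}}

\title{Online Proportionality for Chores under Eligibility Constraints:\\ A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Chores arrive online, and each must be given at once to one of the agents eligible for it. Biburger, Megow, and Shahkarami proved that, for $m$ agents with identical valuations, the best factor within which a deterministic algorithm can maintain proportionality up to one chore (\PropOne) is $\Theta(\sqrt m)$. Their upper bound for arbitrary sizes is an induction over a family of potential functions, one for each chore.

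We give a short and elementary proof of this theorem. Our algorithm splits the eligible agents into those that are overloaded and those that are not, takes the larger group, and gives the chore to its member with the largest proportional share. The analysis applies one double-counting inequality twice. It uses no potential function, no induction, and no case distinction on the size of a chore or of its eligibility set. It also lowers the factor from $8\sqrt m$ to $4\sqrt m$. The same argument shows that the optimal factor is $\Theta(m^{1/(c+1)})$ when any fixed number $c$ of chores may be discounted.
\end{abstract}

\section{Introduction}

When work is shared among parties with different capabilities, each task can go only to some of them. In scheduling terms, there are $m$ machines, and job $j$ has a size $p_j$ and a set $\M(j)$ of $k_j$ eligible machines. A natural way to measure what a machine owes is to hold it responsible for an equal part of every job it could have taken. This gives the \emph{proportional share}
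\[
  \PS_i=\sum_{j\,:\,i\in\M(j)}\frac{p_j}{k_j}.
\]
A single large job can exceed the share of every machine eligible for it, so each machine is allowed to discount one job. An allocation is $\alpha$-\PropOne{} if the remaining load of every machine $i$ is at most $\alpha\cdot\PS_i$.

Offline, $\alpha=1$ can always be achieved~\cite{SWL26,BMS26}. For the online problem, Biburger, Megow, and Shahkarami~\cite{BMS26} showed that the best deterministic factor is $\Theta(\sqrt m)$. Their lower bound is short, and almost all of the work lies in the upper bound for arbitrary sizes. We show that this upper bound follows from a direct count.

\subsection{Our Results}

We reprove the main theorem of~\cite{BMS26} in full, without using any earlier result.

\begin{theorem*}[informal; see Section~\ref{sec:chores}]
A deterministic online algorithm achieves $4\sqrt m$-\PropOne{} for chores of arbitrary sizes under arbitrary eligibility constraints. No deterministic online algorithm achieves a factor below $\lfloor\sqrt m\rfloor/2$, even if all jobs have size one and the final shares are known in advance.
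\end{theorem*}

The new part is the algorithm and its analysis. The lower bound is a small variation of the one in~\cite{BMS26}. Table~\ref{tab:results} compares the upper bounds. For the special case of unit sizes, the separate greedy algorithm of~\cite{BMS26} keeps the better constant. We do not revisit the results of that paper on goods or envy.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Algorithm & Sizes & Factor & Analysis\\
\midrule
Greedy slack~\cite{BMS26} & unit & $\sqrt m+1$ & discontinuous potential\\
Fit/Shadow~\cite{BMS26} & arbitrary & $8\sqrt m$ & induction, one potential per job\\
Majority (Theorem~\ref{thm:upper}) & arbitrary & $4\sqrt m$ & double counting\\
\bottomrule
\end{tabular}
\caption{Deterministic online guarantees for \PropOne{}.}
\label{tab:results}
\end{table}

The count can also be iterated. In Appendix~\ref{app:extension} we use this to show that the optimal factor is $\Theta(m^{1/(c+1)})$ if each machine may discount $c$ jobs, for any fixed $c\ge1$. The upper bound there allows responsibility for a job to be split unequally. The main proof does not depend on this appendix.

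\subsection{Overview of techniques}

Call a machine \emph{overloaded} if its load exceeds $\beta$ times its share. Jobs that a machine receives while it is not overloaded are harmless: apart from the last one, they sum to at most $\beta$ times its share. The difficulty is that sometimes all eligible machines are overloaded.

The Fit/Shadow algorithm of~\cite{BMS26} only makes assignments that pass one of two local safety tests, so its analysis must prove that such an assignment always exists. This is done with a potential tailored to the arriving job, which combines geometrically decaying slopes with a penalty for machines holding a large job, inside an induction on a strengthened statement. Jobs with few eligible machines are treated separately.

We instead let overloaded machines receive jobs, and bound the total size of these jobs afterwards. Our rule ensures that at least half of the machines eligible for a job have the same status as the receiver and no larger share. Now fix a threshold $T$ and consider only what happens to machines while their share is at most $T$. These machines collect at most $mT$ share in total, so they receive at most $2mT$ load. This load lets them collect at most $2mT/\beta$ share while overloaded, so they receive at most $4mT/\beta$ load while overloaded. Taking $T$ to be the final share of a given machine yields the factor $\beta+4m/\beta$, which is $4\sqrt m$ for $\beta=2\sqrt m$.

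\subsection{Related Work}

\paragraph{Fair division of indivisible items.}
\PropOne{} is due to Conitzer, Freeman, and Shah~\cite{CFS17}. The eligibility-aware share was introduced to this setting independently by Sun, Wang, and Li~\cite{SWL26} and in~\cite{BMS26}. Identical valuations are essential online: with agent-dependent costs, no sublinear factor is possible for chores~\cite{BMS26,NT26}.

The closest work is~\cite{BMS26}, and we know of no other proof of its upper bound. We keep two of its ideas. The arriving job is added to the shares before it is placed, and its load is paid for by the share it gives to the other eligible machines. Their analysis also contains a statement about a majority of the eligible machines, as an invariant to be proved. Here the majority is simply chosen by the algorithm.

\paragraph{Restricted assignment in scheduling.}
For unit sizes, $\PS_i$ is the fair share in the carpool problem of Fagin and Williams~\cite{FW83}. That literature studies the additive gap between load and share, which is $\Theta(m)$ for the best deterministic online algorithms~\cite{AAN+98,CNP+11}.

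Classifying machines by a load threshold of order $\sqrt m$, and bounding by a volume argument what is placed above it, goes back to the Robin Hood algorithm of Azar, Kalyanasundaram, Plotkin, Pruhs, and Waarts~\cite{AKP+97} for temporary tasks. There, all machines are compared with one estimate of the optimal makespan. Here each machine has its own benchmark, and these may differ by arbitrary factors. Choosing the largest share within a majority is what handles this. Bounding each layer of load by a fraction of the previous one is also familiar from the analysis of greedy assignment by Azar, Naor, and Rom~\cite{ANR95}.

\section{Preliminaries}

There is a set $\M$ of $m$ machines, and jobs $1,\dots,n$ arrive in this order, with $n$ unknown. Job $j$ reveals its size $p_j>0$ and a nonempty set $\M(j)\subseteq\M$ of $k_j\coloneqq|\M(j)|$ eligible machines. It must be assigned irrevocably to a machine $\sigma(j)\in\M(j)$ before the next job arrives. For a set $X$ of jobs, let $p(X)\coloneqq\sum_{j\in X}p_j$.

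\paragraph{Load and proportional share.}
The load and the share of machine $i$ after $t$ jobs are
\[
  L_i(t)\coloneqq\sum_{j\le t\,:\,\sigma(j)=i}p_j
  \qquad\text{and}\qquad
  \PS_i(t)\coloneqq\sum_{j\le t\,:\,i\in\M(j)}\frac{p_j}{k_j}.
\]
Both are nondecreasing in $t$, and $\PS_i(t)$ is known as soon as job $t$ arrives. We write $L_i\coloneqq L_i(n)$ and $\PS_i\coloneqq\PS_i(n)$.

\paragraph{Approximate proportionality.}
An allocation is \emph{$\alpha$-\PropOne{}} if every machine $i$ satisfies
\[
  L_i-p_{\max}(i)\le\alpha\cdot\PS_i,
\]
where $p_{\max}(i)$ is the largest size of a job assigned to $i$, or $0$ if there is none.

\section{Online Proportionality for Chores}
\label{sec:chores}

\subsection{Upper Bound for General Processing Times}

\paragraph{Majority algorithm.}
Let $\beta\coloneqq2\sqrt m$. When job $j$ arrives, call a machine $i\in\M(j)$ \emph{overloaded at $j$} if
\[
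  L_i(j-1)>\beta\cdot\PS_i(j).
\]
This splits $\M(j)$ into the overloaded machines and the others. Let $G_j$ be the larger of the two groups, so that $|G_j|\ge k_j/2$. Assign $j$ to a machine $i\in G_j$ with maximum $\PS_i(j)$. All ties are broken in any fixed way.

\begin{theorem}
\label{thm:upper}
For arbitrary job sizes and eligibility sets, the Majority algorithm produces a $4\sqrt m$-\PropOne{} allocation.
\end{theorem}

We call $j$ an \emph{overflow job} if $G_j$ is the overloaded group, and a \emph{regular job} otherwise. The following lemma bounds the overflow over all machines together.

\begin{lemma}
\label{lem:overflow}
For every $T\ge0$, the overflow jobs $j$ with $\PS_{\sigma(j)}(j)\le T$ have total size at most $4mT/\beta$.
\end{lemma}

\begin{proof}
Let $J\coloneqq\{j:\PS_{\sigma(j)}(j)\le T\}$, and let $O$ be the set of overflow jobs in $J$. For $X\subseteq J$ and $i\in\M$, put
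\[
  s_i(X)\coloneqq\sum_{j\in X\,:\,i\in G_j}\frac{p_j}{k_j}.
\]
Since $|G_j|\ge k_j/2$ for every job,
\begin{equation}
\label{eq:count}
  p(X)\le2\sum_{i\in\M}s_i(X).
\end{equation}
If $s_i(X)>0$, let $\ell$ be the last job of $X$ with $i\in G_\ell$. As $\sigma(\ell)$ has the largest share in $G_\ell$ and $\ell\in J$,
\begin{equation}
\label{eq:last}
  s_i(X)\le\PS_i(\ell)\le\PS_{\sigma(\ell)}(\ell)\le T.
\end{equation}

First take $X=J$. Then \eqref{eq:count} and \eqref{eq:last} give $p(J)\le2mT$.

Now take $X=O$, and consider a machine $i$ with $s_i(O)>0$ and its job $\ell$. Every job $j<\ell$ assigned to $i$ belongs to $J$, because $\PS_i(j)\le\PS_i(\ell)\le T$ by \eqref{eq:last}. Moreover, $i$ is overloaded at $\ell$. Hence
\[
  \beta\cdot s_i(O)\le\beta\cdot\PS_i(\ell)<L_i(\ell-1)\le p\bigl(J\cap\sigma^{-1}(i)\bigr).
\]
Summing over these machines gives $\beta\sum_i s_i(O)\le p(J)$. By \eqref{eq:count}, $p(O)\le2p(J)/\beta\le4mT/\beta$.
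\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a machine $i$. Every job $j$ assigned to $i$ satisfies $\PS_i(j)\le\PS_i$. By Lemma~\ref{lem:overflow} with $T=\PS_i$, the overflow jobs on $i$ have total size at most $(4m/\beta)\,\PS_i$.

If $i$ receives a regular job, let $j$ be the last one. Then $i$ is not overloaded at $j$, so its regular jobs other than $j$ have total size at most $L_i(j-1)\le\beta\cdot\PS_i(j)\le\beta\cdot\PS_i$. Whether or not there is such a job, we obtain
\[
  L_i-p_{\max}(i)\le\Bigl(\beta+\frac{4m}{\beta}\Bigr)\PS_i=4\sqrt m\cdot\PS_i.\qedhere
\]
\end{proof}

Since the algorithm does not use $n$, the guarantee holds after every arrival.

\subsection{Lower Bound for Unit Processing Times}

As in~\cite{BMS26}, the adversary loads about $\sqrt m$ machines while keeping their shares small, and then forces a second job onto one of them. Using disjoint groups in the first step saves a case distinction.

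\begin{theorem}[\cite{BMS26}]
\label{thm:lower}
No deterministic online algorithm guarantees $\alpha$-\PropOne{} for any $\alpha<\lfloor\sqrt m\rfloor/2$, even if all jobs have size one and all final shares are announced in advance.
\end{theorem}

\begin{proof}
Let $d\coloneqq\lfloor\sqrt m\rfloor$ and fix $d$ disjoint groups of $d$ machines each. For each group, release one job eligible for exactly that group. Let $S$ be the set of the $d$ receivers, and release one job eligible for exactly $S$. Its receiver has load $2$ and share $2/d$, so $\alpha$-\PropOne{} requires $1\le2\alpha/d$.

For the claim about announced shares, append $d-1$ jobs eligible for exactly the $d(d-1)$ machines that lie in the groups but not in $S$. This does not affect $S$. Whatever the algorithm does, every machine in the groups ends with share $2/d$ and every other machine with share $0$, so the adversary can announce these values at the start.
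\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together show that the optimal deterministic factor is $\Theta(\sqrt m)$.

\section{Conclusion}

The factor $\sqrt m$ balances two quantities: the load $\beta\cdot\PS_i$ that a machine accepts before it is overloaded, and the overflow of order $(m/\beta)\,\PS_i$ that can reach it afterwards. Once overflow is bounded in total, arbitrary sizes are no harder to analyze than unit sizes.

The leading constant remains open; asymptotically it lies between $1/2$ and $4$. It would also be interesting to know whether arbitrary sizes force a larger constant than unit sizes, for which it is at most $1$~\cite{BMS26}.

\appendix

\section{Discounting Several Jobs}
\label{app:extension}

For an integer $c\ge1$, call an allocation \emph{$\alpha$-\PropC{}} if every machine $i$ can bring its load down to at most $\alpha\cdot\PS_i$ by removing at most $c$ of its jobs. We also allow \emph{weighted shares}: job $j$ arrives with weights $x_{ij}\ge0$ for $i\in\M(j)$ that sum to one, and it adds $x_{ij}p_j$ to the share of $i$. Equal shares are the case $x_{ij}=1/k_j$.

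\begin{theorem}
\label{thm:extension}
Let $c\ge1$ and $\mu\coloneqq m^{1/(c+1)}$. A deterministic online algorithm achieves $(c+1)^2\mu$-\PropC{} for arbitrary sizes and weighted shares. No deterministic online algorithm achieves a factor below $\lfloor\mu\rfloor/(c+1)$, even for unit sizes and equal shares.
\end{theorem}

\paragraph{The algorithm.}
Let $\beta\coloneqq(c+1)\mu$. Each job will get a level in $\{0,\dots,c\}$. Let $L_i^r(t)$ be the total size of the level-$r$ jobs on machine $i$ after $t$ jobs. When job $j$ arrives, the level of a machine $i\in\M(j)$ at $j$ is the smallest $r<c$ with $L_i^r(j-1)\le\beta\cdot\PS_i(j)$, or $c$ if there is no such $r$. Group the eligible machines by level, and let $G_j$ be a group of maximum total weight, so that $\sum_{i\in G_j}x_{ij}\ge1/(c+1)$. Job $j$ gets the level of $G_j$ and is assigned to a machine $i\in G_j$ with maximum $\PS_i(j)$.

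\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Fix $T\ge0$. Let $J_r$ be the set of level-$r$ jobs $j$ with $\PS_{\sigma(j)}(j)\le T$, and put $s_i^r\coloneqq\sum_{j\in J_r:\,i\in G_j}x_{ij}p_j$. By the choice of $G_j$, we have $p(J_r)\le(c+1)\sum_i s_i^r$. If $s_i^r>0$ and $\ell$ is the last job of $J_r$ with $i\in G_\ell$, then $s_i^r\le\PS_i(\ell)\le T$, as in \eqref{eq:last}. In particular, $p(J_0)\le(c+1)mT$.

Let $r\ge1$, and take $i$ and $\ell$ as above. Machine $i$ has level $r$ at $\ell$, and its earlier jobs of level $r-1$ lie in $J_{r-1}$ because $\PS_i(\ell)\le T$. Hence
\[
  \beta\cdot s_i^r\le\beta\cdot\PS_i(\ell)<L_i^{r-1}(\ell-1)\le p\bigl(J_{r-1}\cap\sigma^{-1}(i)\bigr).
\]
Summing over the machines gives $p(J_r)\le(c+1)\,p(J_{r-1})/\beta=p(J_{r-1})/\mu$. Therefore $p(J_c)\le(c+1)mT/\mu^c=\beta T$.

Now fix a machine $i$ and set $T=\PS_i$. Its level-$c$ jobs lie in $J_c$, so they have total size at most $\beta\cdot\PS_i$. For each $r<c$, remove its last level-$r$ job, if there is one. By the definition of levels, its remaining level-$r$ jobs have total size at most $\beta\cdot\PS_i$. We have removed at most $c$ jobs, and the remaining load is at most $(c+1)\beta\cdot\PS_i=(c+1)^2\mu\cdot\PS_i$.

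For the lower bound, let $d\coloneqq\lfloor\mu\rfloor$ and start with $d^{c+1}\le m$ active machines. In each of $c+1$ rounds, partition the active machines into groups of size $d$, release one unit job eligible for each group, and keep only the receivers active. The last active machine has $c+1$ jobs and share $(c+1)/d$. Thus $\alpha$-\PropC{} requires $1\le\alpha(c+1)/d$.
\end{proof}

\end{document}
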